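\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\hypersetup{citecolor=blue}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{table}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Fermat's Last Theorem over the whole $\ZZ_3$-extension of $\QQ$ for regular inert exponents}
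\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fermat equation $a^p+b^p+c^p=0$ has no non-trivial solution in the infinite field $\bigcup_n\QQ(\zeta_{3^n})^+$ if $p\geq5$ is a regular prime with $p\not\equiv\pm1\pmod 9$. Earlier results treat one layer at a time and require the exponent to exceed a bound that depends on the layer. For arbitrary primes, regular or not, we give a criterion in terms of a single layer that controls the solutions in all the higher ones. The proofs apply Chabauty's method to all the cyclic quotients of the Fermat curve at once, and use an explicit form of a theorem of Washington.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq 5$. We study the solutions of
\begin{equation}\label{fermat}
a^p+b^p+c^p=0
\end{equation}
in algebraic extensions of $\QQ$. We regard them as points of the projective Fermat curve $F$, so no coprimality condition is imposed, and we call them \emph{non-trivial} if $abc\neq0$. Put
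\[
K_n=\QQ(\zeta_{3^{n+1}})^+,\qquad K_\infty=\bigcup_{n\geq0}K_n .
\]
Thus $[K_n:\QQ]=3^n$, and $K_\infty$ is the $\ZZ_3$-extension of $\QQ$.

Since the work of Freitas and Siksek \cite{FS}, the modular method has been used to solve \eqref{fermat} over many totally real fields, for $p$ large in terms of the field; see \cite{FK} for a recent result. Freitas, Kraus and Siksek \cite{FKS1,FKS2} did this for each layer of the $\ZZ_\ell$-extension of $\QQ$, when $\ell=2$ or $\ell\geq5$ is not a Wieferich prime. For $\ell=3$ their argument is obstructed by solutions of the unit equation. Dieulefait and Golfieri Madriaga \cite{DG} avoided this obstruction, and showed that there are no non-trivial primitive solutions in $K_n$ if $p\equiv2\pmod3$ and $p$ is large in terms of $n$.

All these bounds depend on the layer, so they do not settle any exponent over the infinite extension. Even the finiteness of $F(K_\infty)$ is a case of a conjecture of Parshin and Zarhin. Moreover, the finiteness theorems behind the modular method fail there: Siksek and Visser \cite{SV} showed that the unit equation has infinitely many solutions in $K_\infty$. The aim of this article is to solve \eqref{fermat} over $K_\infty$ itself.

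Let $\zeta$ be a primitive $p$-th root of unity. Our model is Kummer's theorem (see \cite[Chapters 1 and 9]{Wbook}).

\begin{thm*}
If $p$ is regular, that is, if $p$ does not divide the class number of $\QQ(\zeta)$, then \eqref{fermat} has no non-trivial solution in $\QQ$.
\end{thm*}

Hao and Parry \cite{HP} and Kraus \cite{Kr} extended Kummer's descent to certain number fields $K$, assuming that $p$ does not divide the class number of $K(\zeta)$. (See also Kolyvagin \cite{Ko} for the tower of $p$-power cyclotomic fields.) Over $K_\infty$ this would be a new hypothesis at every layer. Our first result needs no hypothesis on the class groups attached to the field.

\begin{thm}\label{small}
Let $p\geq5$ be a regular prime, and let $M$ be a number field of odd degree $d\leq 2p-3$, with $d\neq p$, in which $p$ is inert. Then \eqref{fermat} has no non-trivial solution in $M$.
\end{thm}

The range extends to almost twice the gonality $p-1$ of $F$. In particular it goes beyond the range $d\leq p-2$ of the finiteness theorem of Debarre and Klassen \cite{DK}, and we shall need this extra room.

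For fields of larger degree we prove a relative statement. Write $h^-(L)$ for the relative class number of a CM field $L$. For a rational number $z$, the notation $p\nmid z$ means that $z$ is a $p$-adic unit.

\begin{ass}\label{assumption}
An extension of number fields $K/K'$ satisfies Assumption~\ref{assumption} if
\begin{enumerate}
\item $K$ is totally real and unramified at $p$,
\item $K/K'$ is cyclic of degree prime to $p$, and the primes of $K'$ above $p$ are inert in $K$,
\item $p\nmid h^-(K(\zeta))/h^-(K'(\zeta))$.
\end{enumerate}
\end{ass}

For a solution $(a:b:c)$ we write $p\mid abc$ if its reduction at \emph{every} prime above $p$ has a zero coordinate, and $p\nmid abc$ otherwise.

\begin{thm}\label{relative}
Let $K/K'$ satisfy Assumption~\ref{assumption}. Let $M/K$ be an extension of degree at most $p-2$ in which the primes above $p$ are inert. If $P\in F(M)$ satisfies $p\mid abc$, then the divisor $\operatorname{Tr}_{M/K}P$ is defined over $K'$. In particular, $[K'(P):K']\leq[M:K]$.
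\end{thm}

Here $p$ need not be regular. To apply this to the tower, put $h_n^-=h^-(K_n(\zeta))$, and let $3^u$ be the exact power of $3$ dividing $p^2-1$. The decomposition field of $p$ in $K_\infty$ is $K_{u-1}$. So $p$ is inert exactly when $u=1$, that is, when $p\not\equiv\pm1\pmod 9$. Washington \cite{W78} proved that $p\nmid h_n^-/h_{n-1}^-$ for large $n$. We need the following explicit form of this fact.

\begin{prop}\label{washington}
If $3^{n+1-2u}>p/2$, then $p\nmid h_n^-/h_{n-1}^-$.
\end{prop}

When $u=1$ this applies to the layers of degree greater than $3p/2$, while Theorem~\ref{small} applies to those of degree at most $2p-3$. The two ranges together contain every layer, which leads to our main result.

\begin{thm}\label{main}
Let $p\geq5$ be a regular prime with $p\not\equiv\pm1\pmod9$. Then the equation $a^p+b^p+c^p=0$ has no non-trivial solution in $K_\infty$.
\end{thm}

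For an arbitrary prime, one layer controls all the higher ones. Let $\zeta_K$ denote the Dedekind zeta function of $K$.

\begin{thm}\label{criterion}
Let $p\geq5$ be any prime and let $m\geq2u-1$. If $p\nmid h_m^-/h_{m-1}^-$ and $p\nmid\zeta_{K_{m-1}}(4-p)$, then $F(K_\infty)=F(K_{m-1})$.
\end{thm}

With Wiles's theorem, this gives a criterion in terms of the Bernoulli numbers $B_k$ and the Bernoulli polynomials $B_k(y)$.

\begin{coro}\label{bernoulli}
Let $p\geq 5$ be a prime with $p\equiv2$ or $5\pmod9$ and $p\nmid B_{p-3}$. Suppose that there is no even $k$ with $2\leq k\leq p-1$ such that
\[
B_k(\tfrac19)-B_k(\tfrac29)\equiv B_k(\tfrac19)-B_k(\tfrac49)\equiv0\pmod p .
\]
Then \eqref{fermat} has no non-trivial solution in $K_\infty$.
\end{coro}

\begin{remark}
We do not prove Fermat's Last Theorem over $K_\infty$ for all large $p$. As with Kummer's theorem, our hypotheses can be checked for any given prime, but we cannot show that infinitely many primes satisfy them. Heuristically, Theorem~\ref{main} covers about $40\%$ of all primes. The hypothesis of Corollary~\ref{bernoulli} should fail only with probability $O(1/p)$, because the same index $k$ has to satisfy two congruences.
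\end{remark}

The proofs build on the following earlier work. Descent on the quotients of $F$ is due to Faddeev \cite{Fa}. McCallum \cite{Mc} combined it with Chabauty's method to reprove the case $p\mid abc$ of Kummer's theorem; see also Stoll \cite{St} on the use of Selmer groups in that method. Applying it to effective divisors is an idea found in Kamienny \cite{Ka} and Siksek \cite{Si}. The case $p\nmid abc$ is treated with Kummer's logarithmic derivatives. Our main addition is Proposition~\ref{key}. It gives two explicit linear congruences for the logarithms of global points, whose coefficients are polynomials in the parameter of the quotient. One of them remains valid over totally real fields. Varying the quotient then produces enough equations to handle divisors of large degree.

Section~\ref{second} deals with the case $p\mid abc$ and contains the proof of Theorem~\ref{relative}. Section~\ref{first} deals with the case $p\nmid abc$ and completes the proof of Theorem~\ref{small}. The remaining results are proved in Section~\ref{tower}.

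\section{The case $p\mid abc$}\label{second}

Let $\pi=\zeta-1$ and $\Delta=\Gal(\QQ(\zeta)/\QQ)$, and let $\omega$ be the Teichm\"uller character of $\Delta$. Let $U$ be the maximal unramified extension of $\QQ_p$, with ring of integers $W$ and valuation $v$, where $v(p)=1$. A bar denotes reduction modulo $p$, or modulo $\pi$ in rings containing $\zeta$. All number fields called $K$, $K'$ or $M$ are unramified at $p$, so their $p$-adic embeddings take values in $U$. On $F$ we use the coordinates $x=-a/c$ and $y=-b/c$, which satisfy $x^p+y^p=1$.

We treat two situations together.
\begin{itemize}
\item[(A)] $K=\QQ$ and $p$ is regular. We put $\eps=1$.
\item[(B)] $K/K'$ satisfies Assumption~\ref{assumption}. We put $\Gamma=\Gal(K/K')$ and $\eps=1-|\Gamma|^{-1}\sum_{\tau\in\Gamma}\tau$, an idempotent of $\ZZ_{(p)}[\Gamma]$.
\end{itemize}

\subsection{Class groups}

For $K$ totally real, let $\cC(K)$ be the $p$-part of the class group of $K(\zeta)$. Let $V(K)\subset K(\zeta)^\times/K(\zeta)^{\times p}$ consist of the classes whose valuations at the primes not above $p$ are divisible by $p$. Complex conjugation fixes the primes above $p$, so an element of the minus part $V(K)^-$ generates the $p$-th power of an ideal. The minus part of the units modulo $p$-th powers is generated by $\zeta$. Hence there is a Galois equivariant exact sequence
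\begin{equation}\label{sequence}
1\longrightarrow\langle\zeta\rangle\longrightarrow V(K)^-\longrightarrow\cC(K)^- .
\end{equation}

\begin{lemma}\label{global}
The group $\eps V(K)^-$ is $\langle\zeta\rangle$ in situation \textup{(A)} and is trivial in situation \textup{(B)}. In both situations, for every $j$, an everywhere unramified class in $\eps H^1(K,\FF_p(j))$ is zero.
\end{lemma}

\begin{proof}
In (A) both claims follow from $\cC(\QQ)=0$. In (B) we have $\cC(K)^-\simeq\eps\cC(K)^-\oplus\cC(K')^-$, so $\eps\cC(K)^-=0$. Since $\eps$ kills $\zeta$, the sequence \eqref{sequence} gives $\eps V(K)^-=1$. Now restrict an unramified class to $K(\zeta)$; this restriction is injective. For odd $j$, class field theory identifies the result with a homomorphism on $\eps\cC(K)^-$. For even $j$, Kummer theory identifies it with an element of the $\omega^{1-j}$-eigenspace of $\eps V(K)$, which lies in $\eps V(K)^-$. In both cases it is zero.
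\end{proof}

\subsection{Quotients of the Fermat curve}

We refer to \cite{GR,Gr} for the following standard facts. The forms
\[
\eta_{r,i}=x^{r-1}y^{i-p}\,dx\qquad(r,i\geq1,\quad r+i<p)
\]
are a basis of the regular differentials on $F$. Permutations of $a,b,c$ permute them up to sign.

Fix $s$ with $1\leq s\leq p-2$. Let $C_s$ be the smooth projective model of
\[
w^p=\lambda(1-\lambda)^s ,
\]
and let $J=J_s$ be its Jacobian, which has good reduction outside $p$. There is a map $F\to C_s$ given by $\lambda=x^p$, $w=xy^s$. Let $\langle n\rangle$ be the least non-negative residue of $n$ modulo $p$, and put
\[
H=\{r:1\leq r\leq p-1,\ r+\langle sr\rangle<p\},\quad
\kappa=1-(s+1)\lambda,\quad w_r=w^r(1-\lambda)^{-\lfloor sr/p\rfloor}.
\]
The forms $\eta_r=(w_r/\kappa)\,dw/w$ with $r\in H$ are a basis of the regular differentials on $C_s$, and $\eta_r$ pulls back to $\eta_{r,\langle sr\rangle}$. Every $\eta_{r,i}$ arises in this way from some $s$.

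The automorphism $\sigma\colon w\mapsto\zeta w$ gives an action of $\ZZ[\sigma]\simeq\ZZ[\zeta]$ on $J$, and the Tate module $T_pJ$ is free of rank one over $\ZZ_p[\sigma]$. Put $\varpi=\sigma^{-1}-1$, so that $J[p]=J[\varpi^{p-1}]$. Let $c_0,c_\infty$ be the points above $\lambda=0,\infty$. The rational point $Q_1=c_0-c_\infty$ generates $J[\varpi]$. We shall use Greenberg's theorem \cite{Gr} that, for $p\geq5$,
\begin{equation}\label{greenberg}
J[\varpi^3]\subset J(\QQ(\zeta)).
\end{equation}

\begin{lemma}\label{torsion}
We have $J[\varpi^j]/J[\varpi^{j-1}]\simeq\FF_p(1-j)$ for $j\geq1$, and $J(U)[p^\infty]=\langle Q_1\rangle$.
\end{lemma}

\begin{proof}
A Galois element sending $\zeta$ to $\zeta^n$ conjugates $\varpi$ into $n\varpi$ modulo $\varpi^2$. The first claim follows by induction on $j$. The absolute Galois group of $U(\zeta)$ acts on $T_pJ$ through a character $\psi$ with values in $\ZZ_p[\sigma]^\times$. By the Weil pairing, the product of $\psi$ and its conjugate under $\sigma\mapsto\sigma^{-1}$ is the cyclotomic character, which takes the value $1+p$. So $\psi\not\equiv1\pmod{\varpi^p}$, and $J(U(\zeta))[p^\infty]\subset J[\varpi^{p-1}]$. Among the graded pieces of this group, only the first has non-zero inertia invariants.
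\end{proof}

\subsection{Logarithms}

For $D\in J(U)$ let $\Log_rD=\int_D\eta_r$ be the $p$-adic abelian integral, and put $\Log D=(\Log_rD)_{r\in H}$. The kernel of $\Log$ is the torsion subgroup. On the residue disc of a smooth point of a model, abelian integrals are computed by termwise integration (see \cite{MP}).

Let $R_0$ be the $p$-adic completion of $\ZZ_p[\lambda,(\lambda(1-\lambda)\kappa)^{-1}]$, and let
\[
R=R_0[w]/(w^p-\lambda(1-\lambda)^s)=\bigoplus_{r=0}^{p-1}R_0w^r .
\]
The derivative of $\lambda(1-\lambda)^s$ is the unit $(1-\lambda)^{s-1}\kappa$. So $R$ is formally smooth over $\ZZ_p$, with \'etale coordinate $w$. Its reduction is normal and purely inseparable of degree $p$ over $R_0/p$. Hence
\[
R/p=\FF_p\bigl[t,(t(1-t)(1-(s+1)t))^{-1}\bigr],\qquad \lambda=t^p,\qquad w=t(1-t)^s .
\]
The derivation $\theta=w\,d/dw$ of $R$ satisfies $\theta\lambda=p\lambda(1-\lambda)/\kappa$. It therefore preserves $R_0w^r$, and acts on it as multiplication by $r$ modulo $p$. So for $r\in H$ there is a unique $G_r\in R_0w^r$ with $\theta G_r=w_r/\kappa$. We have $dG_r=\eta_r$ and
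\begin{equation}\label{Gbar}
\overline G_r=\frac{t^r(1-t)^{\langle sr\rangle}}{r\kappa}.
\end{equation}
Call a point of $C_s(U)$ \emph{good} if $\lambda$, $1-\lambda$ and $\kappa$ are units at it. Let $\cG\subset J(U)$ be the group generated by the differences of good points.

\begin{lemma}\label{log}
If $P$ is good, then $\Log_r(P-c_0)=G_r(P)$. Moreover, $\Log\cG=W^H$.
\end{lemma}

\begin{proof}
Put $I(P)=\int_{c_0}^P\eta_r$. The function $I-G_r$ is constant on residue discs, and $P$ and $\sigma P$ lie in the same disc. Replacing $P$ by $\sigma P$ multiplies both $I(P)$ and $G_r(P)$ by $\zeta^r\neq1$. Hence $I(P)=G_r(P)$.

Let $g=|H|$. The forms $d\overline G_r$ are linearly independent over $\Fbar$. So the map $(P_1,\dots,P_g)\mapsto(\sum_\nu G_r(P_\nu))_{r\in H}$ is generically \'etale modulo $p$. By Hensel's lemma, its image on good points contains every vector of $W^H$ whose reduction lies in a certain dense open subset of $\Fbar^{\,H}$. Every vector of $W^H$ is a difference of two such vectors.
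\end{proof}

For $1\leq r\leq p-1$ define
\[
\gamma_r(s)=\frac1r\binom{sr+r-1}{r-1}=\frac{(sr+1)(sr+2)\cdots(sr+r-1)}{r!}.
\]
Modulo $p$, this is a polynomial in $s$ of degree exactly $r-1$. We also put
\[
\Lambda(t)=\frac{1-t^p-(1-t)^p}{p}\equiv\sum_{i=1}^{p-1}\frac{t^i}{i}\pmod p .
\]

\begin{lemma}\label{lagrange}
If $r\notin H$, then $\gamma_r(s)\equiv0\pmod p$. In $\FF_p[t]$ we have
\[
\Lambda(t)=\sum_{r\in H}\gamma_r(s)\,t^r(1-t)^{\langle sr\rangle}.
\]
\end{lemma}

\begin{proof}
If $r\notin H$, then $r+\langle sr\rangle>p$, because $s\not\equiv-1$. So one of the factors in the numerator of $\gamma_r(s)$ is divisible by $p$. By Lagrange inversion for $w=t(1-t)^s$, the coefficient of $w^r$ in $-\log(1-t)$ is $1/r$ times the coefficient of $t^{r-1}$ in $(1-t)^{-sr-1}$, which is $\gamma_r(s)$. The identity therefore holds modulo $t^p$. Both sides have degree less than $p$, so they are equal.
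\end{proof}

\subsection{Descent}

For $Q\in J(\QQ(\zeta))[p]$, let $f_Q$ be a function on $C_s$, defined over $\QQ(\zeta)$, whose divisor is $p$ times a divisor in the class $Q$. For every field $k\supset\QQ(\zeta)$, evaluation of $f_Q$ gives a homomorphism $\delta_Q\colon J(k)\to k^\times/k^{\times p}$. It is the Kummer map followed by the Weil pairing with $Q$ (see \cite{Sc}). In particular it is additive in $Q$, it is Galois equivariant, and $\delta_Q(\sigma D)=\delta_{\sigma^{-1}Q}(D)$. By good reduction, it maps $J(K)$ into $V(K)$.

By \eqref{greenberg} and Lemma~\ref{torsion} there are points $Q_j\in J[\varpi^j]$, for $j=2,3$, on which $\Delta$ acts by $\omega^{1-j}$, and such that
\[
\varpi Q_2=Q_1,\qquad \varpi Q_3\in Q_2+\langle Q_1\rangle .
\]
Write $f_j=f_{Q_j}$ and $\delta_j=\delta_{Q_j}$, with $f_1=\lambda$. For $j=1,2$ and $D\in J(U)$, put
\[
\phi_j(D)=\sum_{r\in H}\gamma_r(s)\,r^{2-j}\Log_rD .
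\]

\begin{prop}\label{local}
Let $j\in\{1,2\}$, and let $D\in J(U)$ satisfy $\Log D\in W^H$. Then the class $\delta_j(D)\in U(\zeta)^\times/U(\zeta)^{\times p}$ is represented by a unit. If this class is trivial, then $\phi_j(D)\equiv0\pmod p$.
\end{prop}

\begin{proof}
The ring $R'=R\otimes_{\ZZ_p}\ZZ_p[\zeta]$ is noetherian and $\pi$-adically complete, and $R'/\pi=R/p$ is a principal ideal domain. So $R'$ is a regular domain with trivial Picard group, and hence is factorial. For non-zero elements of its fraction field, write $f\sim f'$ if $f/f'$ is a $p$-th power times an element of $\QQ_p(\zeta)^\times$. We first note that
\begin{equation}\label{unique}
1+\pi^i\Phi\sim1,\quad\Phi\in R',\quad1\leq i\leq p-1\qquad\Longrightarrow\qquad\overline\Phi\in\FF_p .
\end{equation}
Indeed, suppose $1+\pi^i\Phi=zg^p$ with $z$ constant. Since $\pi$ is prime in $R'$, we may take $z$ and $g$ to be units. Then $\overline g^{\,p}$ is constant, so $\overline g$ is constant, and $g^p$ is constant modulo $\pi^p$. This proves \eqref{unique}.

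We claim that for $j=1,2,3$ there is $\Phi_j\in R'$ with
\begin{equation}\label{shape}
f_j\sim1+\pi^{p-j}\Phi_j .
\end{equation}
Let $j=2$ or $3$. Since $R'$ is factorial, $f_j\sim g$ for a unit $g$. If $\tau$ generates $\Delta$, then $\tau(g)/g$ lies in $1+\pi R'$. It is equivalent to a power of $f_j$ with exponent $\omega^{1-j}(\tau)-1\not\equiv0\pmod p$. So $f_j$ is equivalent to an element of the $\ZZ_p[\Delta]$-module $1+\pi R'$, and then to the $\omega^{1-j}$-component of that element. Now $\Delta$ acts on $(1+\pi^iR')/(1+\pi^{i+1}R')$ by $\omega^i$, so this component lies in $1+\pi^{p-j}R'$.

For $j=1$ we compute directly. Lift $t$ to $R$ and write $\lambda=t^p(1+p\Psi)$. Then $1-\lambda=(1-t)^p+p(\Lambda(t)-t^p\Psi)$. Also $w^p\equiv t^p(1-t)^{sp}\pmod{p^2}$. The equation of $C_s$ now gives
\[
\Psi+s\,\frac{\Lambda(t)-\lambda\Psi}{1-\lambda}\equiv0\pmod p,
\]
so $\overline\Psi=-s\Lambda(t)/\kappa$. As $p\equiv-\pi^{p-1}\pmod{\pi^p}$, we obtain \eqref{shape} with $\overline\Phi_1=s\Lambda(t)/\kappa$.

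Next, $(f_Q\circ\sigma)/f_Q\sim f_{\varpi Q}$, and $\Phi\circ\sigma\equiv\Phi+\pi\theta\Phi\pmod{\pi^2}$ for all $\Phi\in R'$. Applying \eqref{unique} with $i=p-1$ and with $i=p-2$, we find
\[
\theta\overline\Phi_2-\overline\Phi_1\in\FF_p,\qquad\theta\overline\Phi_3-\overline\Phi_2\in\FF_p .
\]
Decompose $\overline\Phi_2$ into eigenvectors of $\theta$. The first relation determines the components with non-zero eigenvalue. The second shows that the remaining component is constant. By Lemma~\ref{lagrange} and \eqref{Gbar}, it follows that
\[
\overline\Phi_j-s\sum_{r\in H}\gamma_r(s)\,r^{2-j}\,\overline G_r\in\FF_p\qquad(j=1,2).
\]
By Lemma~\ref{log}, for $D\in\cG$ the class $\delta_j(D)$ is therefore represented by a unit congruent to
\begin{equation}\label{formula}
1+\pi^{p-j}s\,\phi_j(D)\pmod{\pi^{p-j+1}} .
\end{equation}

By Lemmas~\ref{torsion} and~\ref{log}, any $D$ with $\Log D\in W^H$ is the sum of an element of $\cG$, a multiple of $Q_1$ and a point of finite order prime to $p$. Both $\delta_1$ and $\delta_2$ kill $Q_1=\varpi^2Q_3$, since $Q_1,Q_2\in J[\varpi^2]$. So \eqref{formula} holds for all such $D$. Finally, a unit congruent to $1$ modulo $\pi$ that is a $p$-th power in $U(\zeta)$ is congruent to $1$ modulo $\pi^p$.
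\end{proof}

We now pass to global points. The maps $\Log$, $\phi_j$ and $\delta_j$ extend to the groups of points tensored with $\ZZ_{(p)}$.

\begin{prop}\label{key}
In situation \textup{(A)} or \textup{(B)}, let $D\in\eps(J(K)\otimes\ZZ_{(p)})$ and $n\geq0$. Suppose that $\Log\iota D\in p^nW^H$ for every embedding $\iota\colon K\to U$. Then, for every $\iota$,
\[
\phi_2(\iota D)\equiv0\pmod{p^{n+1}} .
\]
In situation \textup{(A)} we also have $\phi_1(D)\equiv0\pmod{p^{n+1}}$.
\end{prop}

\begin{proof}
Let $n=0$. The class $\delta_2(D)$ lies in the $\omega^{-1}$-eigenspace of $\eps V(K)$. This is trivial by Lemma~\ref{global}, as $\omega^{-1}\neq\omega$. In situation (A), the class $\delta_1(D)$ lies in $V(\QQ)^\Delta=\langle p\rangle$. It is locally the class of a unit, so it is trivial too. Now apply Proposition~\ref{local}.

Let $n\geq1$. By Lemmas~\ref{torsion} and~\ref{log}, for each $\iota$ there is $z_\iota\in\FF_p$ such that $\iota D\equiv z_\iota Q_1$ modulo $pJ(U)\otimes\ZZ_{(p)}$. In situation (A) we replace $D$ by $D-z_\iota Q_1$, which does not change its logarithm. In situation (B) the primes above $p$ are inert, so $\iota\tau$ is conjugate to $\iota$ under $\Gal(U/\QQ_p)$ for each $\tau\in\Gamma$. Hence $\iota\tau D\equiv z_\iota Q_1$ as well. Since $\sum_\tau\tau D=0$, we get $|\Gamma|z_\iota Q_1\equiv0$. In both situations, $\iota D$ is now divisible by $p$ over $U$ for every $\iota$.

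The Kummer class of $D$ in $\eps H^1(K,J[p])$ is thus everywhere unramified. We claim that every such class in $\eps H^1(K,J[\varpi^j])$ vanishes, for $1\leq j\leq p-1$. For $j=1$ this is Lemma~\ref{global}. For $j\geq2$, the same lemma shows that the class maps to zero in $H^1(K,\FF_p(1-j))$. So it comes from $\eps H^1(K,J[\varpi^{j-1}])$. For every inertia group $I$, the map $J[\varpi^j]^I\to\FF_p(1-j)^I$ is onto: away from $p$ the action is trivial, and above $p$ the target is zero. Hence $H^1(I,J[\varpi^{j-1}])\to H^1(I,J[\varpi^j])$ is injective. The new class is then everywhere unramified, and the claim follows by induction on $j$.

Therefore $D=pD'$ with $D'\in\eps(J(K)\otimes\ZZ_{(p)})$, and we conclude by induction on $n$.
\end{proof}

\subsection{Points near a trivial solution}

Suppose that the reduction of $P\in F(U)$ has a zero coordinate. After permuting $a,b,c$ we have $x=x(P)\in pW$. Since $\zeta\notin U$, the coordinate $y$ is then given by the binomial series $(1-x^p)^{1/p}$, which converges for $v(x)>1/(p-1)$. This disc maps into the residue disc of the smooth point $w=\lambda=0$ of each $C_s$. So we may integrate termwise:
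\begin{equation}\label{expansion}
\int_{(0,1)}^P\eta_{r,i}=\sum_{k\geq0}(-1)^k\binom{i/p-1}{k}\frac{x^{r+kp}}{r+kp}
=\frac{x^r}{r}+\Bigl(1-\frac ip\Bigr)\frac{x^{r+p}}{r+p}+\cdots .
\end{equation}
The coefficient of $x^{r+kp}$ has valuation $-k-v(k!)$.

\begin{proof}[Proof of Theorem~\ref{relative}]
Let $e=[M:K]$ and $\cE=\operatorname{Tr}_{M/K}P$, and let $\tau$ generate $\Gamma$. Suppose that the divisor $D=\cE-\tau\cE$ is not zero.

Fix $\iota\colon K\to U$. The primes of $K'$ above $p$ are inert in $M$. So all the points of $\iota\cE$ and $\iota\tau\cE$ are conjugate over $\QQ_p$, and they have the same reduction. After a permutation of $a,b,c$, their $x$-coordinates $x_1,\dots,x_e$ and $x_1',\dots,x_e'$ lie in $pW$. Put
\[
S_r=\sum_\nu x_\nu^r,\qquad S_r'=\sum_\nu x_\nu'^{\,r},\qquad n_\iota=\min_{1\leq r\leq e}v(S_r-S_r').
\]
Then $n_\iota$ is finite, because $x$ determines $y$ and $D\neq0$. As $e<p$, the elementary symmetric functions $E_i$ and $E_i'$ of the two tuples agree modulo $p^{n_\iota}$. For $r>e$, Newton's identities give
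\[
S_r-S_r'=\sum_{i=1}^e(-1)^{i-1}\bigl(E_i(S_{r-i}-S_{r-i}')+(E_i-E_i')S_{r-i}'\bigr).
\]
Since $v(E_i)\geq i$ and $v(S_r')\geq r$, induction shows that $v(S_r-S_r')\geq n_\iota+\max(0,r-e)$ for all $r\geq1$. Now sum \eqref{expansion} over $\iota D$. A term with $k\geq1$ has valuation at least
\[
n_\iota+1+kp-(p-2)-k-v(k!)>n_\iota .
\]
Therefore
\begin{equation}\label{leading}
\int_{\iota D}\eta_{r,i}\equiv\frac{S_r-S_r'}{r}\pmod{p^{n_\iota+1}} .
\end{equation}
In particular all these integrals are divisible by $p^{n_\iota}$. This last statement does not depend on the ordering of $a,b,c$.

Choose $\iota$ with $n=n_\iota$ minimal, and keep the ordering adapted to it. For each $s$, Proposition~\ref{key} applies to the image of $D$ in $J_s(K)$. By \eqref{leading} and Lemma~\ref{lagrange} it gives
\[
\sum_{r=1}^{p-2}\gamma_r(s)\,\frac{S_r-S_r'}{r\,p^n}\equiv0\pmod p\qquad(1\leq s\leq p-2).
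\]
The left side is a polynomial in $s$ of degree at most $p-3$, so it vanishes identically. The $\gamma_r$ have distinct degrees, so $v(S_r-S_r')>n$ for all $r\leq p-2$. This contradicts the definition of $n$. Hence $\cE$ is defined over $K'$, and its support contains all the conjugates of $P$ over $K'$.
\end{proof}

Over $\QQ$ we can use both congruences of Proposition~\ref{key}, which doubles the range.

\begin{prop}\label{secondQ}
Let $p$ be regular, and let $M$ be a number field of degree $d\leq2p-3$, with $d\neq p-1,p$, in which $p$ is inert. Then every solution in $M$ with $p\mid abc$ is trivial.
\end{prop}

\begin{proof}
Let $P$ be a non-trivial solution with $p\mid abc$. We may assume that the $d$ conjugates $x_\nu\in U$ of $x(P)$ all have the same finite valuation $\mu\geq1$. Put $D=\operatorname{Tr}_{M/\QQ}P-d\cdot(0,1)$ and $S_r=\sum_\nu x_\nu^r$. Let $n$ be the least of the numbers
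\[
v(S_r)\quad(1\leq r\leq p-2),\qquad v(S_{p+r})-1\quad(1\leq r\leq p-3).
\]
We claim that $n\geq N$, where $N=(2p-2)\mu-1$.

Suppose $n<N$. For $1\leq r\leq p-2$, let $\alpha_r$ and $\beta_r$ be the reductions of $S_r/p^n$ and $S_{p+r}/p^{n+1}$. These are not all zero, and $\beta_{p-2}=0$ because $v(S_{2p-2})\geq N+1$. When we sum \eqref{expansion} over $D$, a term with $k\geq2$ has valuation at least $(1+kp)\mu-k-v(k!)\geq N$. So, on $J_s$,
\[
p^{-n}\Log_rD\equiv(\alpha_r-sr\beta_r)/r\pmod p\qquad(r\in H).
\]
Proposition~\ref{key} and Lemma~\ref{lagrange} now give
\[
\sum_{r=1}^{p-2}r^{1-j}\alpha_r\gamma_r(s)=s\sum_{r=1}^{p-3}r^{2-j}\beta_r\gamma_r(s)\qquad(j=1,2;\ 1\leq s\leq p-2).
\]
Both sides have degree at most $p-3$ in $s$, so these are polynomial identities. If all the $\beta_r$ vanished, so would all the $\alpha_r$. Let $r$ be the largest index with $\beta_r\neq0$. The right sides have degree $r$, so $r+1$ is the largest index at which $\alpha$ is non-zero. In passing from $j=2$ to $j=1$, the leading coefficient is multiplied by $r+1$ on the left and by $r$ on the right. This is impossible, and the claim follows.

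Let $z_\nu\in\Fbar^{\,\times}$ be the reduction of $x_\nu/p^\mu$, and put $Z_r=\sum_\nu z_\nu^r$. The claim shows that $Z_r=0$ for $1\leq r\leq p-2$ and for $p+1\leq r\leq2p-3$. Also $Z_p=Z_1^p=0$. Write $E(T)=\prod_\nu(1-z_\nu T)=\sum_iE_iT^i$. Newton's identities become
\[
-TE'(T)\equiv Z_{p-1}T^{p-1}E(T)\pmod{T^{2p-2}} .
\]
They give $E_i=0$ for $1\leq i\leq p-2$, and then $E_i=0$ for $p+1\leq i\leq2p-3$. Thus $E_d=0$, although $E_d=\pm z_1\cdots z_d\neq0$.
\end{proof}

\section{The case $p\nmid abc$}\label{first}

\subsection{Kummer's logarithmic derivatives}

For a non-trivial solution $P=(x,y)$ in a number field $M$, put
\[
\xi(P)=\frac{1-\zeta x}{1-\zeta^{-1}x}\in M(\zeta)^\times .
\]
Consider a prime not above $p$. If $x$ is not integral there, then $\xi(P)$ is a unit. If $x$ is integral, then at most one factor of $\prod_{i=0}^{p-1}(1-\zeta^ix)=y^p$ is a non-unit. In both cases the valuation of $\xi(P)$ is divisible by $p$. Hence, for every totally real subfield $K$ of $M$,
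\begin{equation}\label{norm}
N_{M(\zeta)/K(\zeta)}\,\xi(P)\in V(K)^- .
\end{equation}

\begin{lemma}\label{kummer}
Let $P_\nu\in F(U)$ be finitely many points at which $x$ and $y$ are units, and let $n_\nu\in\ZZ$. Put $\xi=\prod_\nu\xi(P_\nu)^{n_\nu}$. For $t\in\Fbar^{\,\times}$, let $n(t)$ be the sum of the $n_\nu$ for which $x(P_\nu)$ reduces to $t$.
\begin{enumerate}
\item If $\xi\in\langle\zeta\rangle U(\zeta)^{\times p}$, then $n(t)\equiv n(1/t)\pmod p$ for all $t$.
\item If the $\omega^3$-component of $\xi$ in $U(\zeta)^\times/U(\zeta)^{\times p}$ is trivial, then
\[
\sum_{t\neq 1} n(t)\,\frac{t(1+t)}{(1-t)^3}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
At each $P_\nu$ we have $y\equiv1-x\pmod p$, so $y^p\equiv(1-x)^p\pmod{p^2}$. Hence $\overline x$ lies in the set $\Sigma$ of roots of $\Lambda$ in $\Fbar\setminus\{0,1\}$. This set has at most $p-3$ elements and is stable under inversion.

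Identify $W[\zeta]/p$ with $\Fbar[T]/(T-1)^{p-1}$ by $\zeta\mapsto T$. The map $\partial g=Tg'/g$ is a homomorphism from $W[\zeta]^\times$ to $\Fbar[T]/(T-1)^{p-2}$. It kills $p$-th powers, and $\partial\zeta=1$. With $S=T+T^{-1}$, a direct calculation gives
\begin{equation}\label{poisson}
\partial\xi=\sum_{t\in\Sigma}n(t)\Bigl(1-\frac{t^{-1}-t}{t+t^{-1}-S}\Bigr).
\end{equation}

In (1), the right side is congruent to a constant modulo $(T-1)^{p-2}$. Since $S-2=(T-1)^2/T$, the difference vanishes to order at least $(p-1)/2$ at $S=2$. It is a rational function of $S$ of degree at most $(p-3)/2$, so it is zero. The vanishing of its residues is the assertion.

For (2), let $\partial_3g$ be the value of $(T\,d/dT)^2\partial g$ at $T=1$; this is defined because $p\geq5$. We have $\partial_3(\tau g)=\omega^3(\tau)\partial_3g$ for $\tau\in\Delta$, so $\partial_3\xi=0$. By \eqref{poisson}, $\partial_3\xi$ is $-2$ times the sum in the statement.
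\end{proof}

\subsection{Residue fields of odd degree}

Suppose that $t\in\Fbar\setminus\{0,1\}$ has odd degree over $\FF_p$. Then
\begin{equation}\label{odd}
1/t\text{ is conjugate to }t\qquad\Longrightarrow\qquad t=-1,
\end{equation}
because $\FF_p(t)$ has no automorphism of order two. Note also that a point of $F$ cannot have $\overline x=\overline y=-1$, since $\overline x+\overline y=1$ and $p\neq3$.

\begin{prop}\label{firstQ}
Let $p$ be regular, and let $M$ be a number field in which $p$ is inert, of degree prime to $2p$. Then every solution in $M$ satisfies $p\mid abc$.
\end{prop}

\begin{proof}
Let $P$ be a solution with $p\nmid abc$. By \eqref{norm} and Lemma~\ref{global}, part (1) of Lemma~\ref{kummer} applies to the sum of the conjugates of $P$. The function $n$ is supported on the conjugates of $\overline x$, where its value divides $[M:\QQ]$. So $1/\overline x$ is conjugate to $\overline x$, and $\overline x=-1$ by \eqref{odd}. By symmetry $\overline y=-1$, which is impossible.
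\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The degree $d$ is prime to $2p$. Combine Propositions~\ref{firstQ} and~\ref{secondQ}.
\end{proof}

Let $\chi$ be a character of $\Gal(K_n/\QQ)$, viewed as a primitive Dirichlet character with values in $W$. Let $k$ be even with $2\leq k\leq p-1$ and $\chi\omega^k\neq1$. Then $L_p(0,\chi\omega^k)$ and $L_p(1-k,\chi\omega^k)$ are integral and congruent modulo $p$ \cite[Theorem 5.11 and Corollary 5.13]{Wbook}. In other words,
\begin{equation}\label{congruence}
B_{1,\chi\omega^{k-1}}\equiv B_{k,\chi}/k\pmod p,
\end{equation}
and both sides lie in $W$.

\begin{prop}\label{firstrel}
Under the hypotheses of Theorem~\ref{criterion}, every solution in $K_\infty$ satisfies $p\mid abc$.
\end{prop}

\begin{proof}
Since $m\geq u$, the primes of $K_{m-1}$ above $p$ are inert in $K_\infty$, and $K_m/K_{m-1}$ satisfies Assumption~\ref{assumption}. Let $P\in F(K_n)$, with $n\geq m$, be a solution with $p\nmid abc$. Embed $K_n$ in $U$ so that $x$ and $y$ are units. A generator $\tau$ of $\Gal(K_n/K_{m-1})$ acts on the residue field.

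We first show that $\tau$ fixes $t=\overline x$. Let $\xi$ be the norm of $\xi(P)$ to $K_m(\zeta)$. By \eqref{norm} and Lemma~\ref{global}, $\xi/\tau\xi$ is a $p$-th power. So part (1) of Lemma~\ref{kummer} applies to the divisor $\sum_{g\in\langle\tau^3\rangle}(gP-\tau gP)$. If $\tau t\neq t$, then the orbits of $t$ and $\tau t$ under $\langle\tau^3\rangle$ are disjoint. The multiplicity of $t$ is then a power of $3$, so $1/t$ is conjugate to $t$. By \eqref{odd} we get $t=-1$, contrary to $\tau t\neq t$.

Next, $\zeta_{K_{m-1}}(4-p)$ is the product of the numbers $-B_{p-3,\chi}/(p-3)$ over the characters $\chi$ of $K_{m-1}$. By \eqref{congruence}, all the numbers $B_{1,\chi\omega^{-3}}$ are units. For an odd character $\psi\neq\omega$ of an abelian field of degree prime to $p$, the $\psi$-part of the $p$-class group vanishes if $B_{1,\psi^{-1}}$ is a unit \cite{MW}. So the $\omega^3$-part of $\cC(K_{m-1})$ is trivial, and by \eqref{sequence} so is that of $V(K_{m-1})$. Part (2) of Lemma~\ref{kummer}, applied to $\sum_{g\in\langle\tau\rangle}gP$, gives
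\[
3^{n-m+1}\,\frac{t(1+t)}{(1-t)^3}=0 .
\]
Hence $\overline x=-1$. By symmetry $\overline y=-1$, which is impossible.
\end{proof}

\section{The $\ZZ_3$-extension}\label{tower}

\subsection{Relative class numbers}

The averaging over conjugate characters in the next proof is Washington's \cite{W78}. The difference equation of the Bernoulli polynomials then gives the bound that we need.

\begin{proof}[Proof of Proposition~\ref{washington}]
Put $f=3^{n+1}$, $q=3^u$ and $N=f/q^2$. Then $N$ is an integer greater than $p/2$. By the analytic class number formula, $h_n^-/h_{n-1}^-$ is a $p$-adic unit times the product of the numbers $B_{1,\chi\omega^{k-1}}$. Here $\chi$ runs over the even characters of conductor $f$, and $k$ over the even integers with $2\leq k\leq p-1$. By \eqref{congruence}, it suffices to show that every such $B_{k,\chi}$ is a unit.

The polynomial $\beta(y)=B_k(y)-B_k(0)$ has $p$-integral coefficients, and
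\[
B_{k,\chi}=f^{k-1}\sum_{j=1}^f\chi(j)\beta(j/f).
\]
Suppose that this is divisible by $p$. Since $p^2$ topologically generates $1+q\ZZ_3$, applying powers of Frobenius shows that the same holds for all the characters $\chi^{1+qi}$. The kernel of $\chi^q$ consists of the classes congruent to $\pm1$ modulo $f/q$. By orthogonality, for every $j_0$ prime to $3$, the part of the sum with $j\equiv\pm j_0\pmod{f/q}$ is divisible by $p$. The two signs contribute equally, because $\chi$ is even and $\beta(1-y)=\beta(y)$.

Take $j_0=1+qz$ with $0\leq z<N$. As $q^2\mid f$, we have $j_0+if/q\equiv j_0(1+f/q)^i\pmod f$. Put $\rho=\chi(1+f/q)$, so that $\rho^q=1$, and define
\[
A(y)=\sum_{i=0}^{q-1}\rho^i\beta(y+i/q),\qquad y_z=\frac{1+qz}{f}.
\]
We have shown that $A(y_z)\equiv0\pmod p$ for all $z$ in the image $Z$ of $\{0,\dots,N-1\}$ in $\FF_p$. On the other hand, $y_{z+N}=y_z+1/q$, and
\[
\rho A(y+1/q)-A(y)=\beta(y+1)-\beta(y)=ky^{k-1}.
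\]
So if both $z$ and $z+N$ lie in $Z$, then $1+qz=0$ in $\FF_p$.

If $N\geq(p+3)/2$, there are at least $\min(p,2N-p)\geq3$ such $z$, which is a contradiction. If $N=(p+1)/2$, then $z=(p-1)/2$ is one of them, and so $q\equiv2\pmod p$. But $q$ divides one of $(p\pm1)/2$, so $3\leq q\leq(p+1)/2$. This is again a contradiction.
\end{proof}

\begin{coro}\label{high}
Let $p\geq5$ be any prime. A point of $F(K_\infty)$ with $p\mid abc$ has degree less than $3^{2u-1}p/2$ over $\QQ$.
\end{coro}

\begin{proof}
Let $K_n$ be the field generated by the point, and suppose that $3^{n+1-2u}>p/2$. Then $n\geq u$, and $K_n/K_{n-1}$ satisfies Assumption~\ref{assumption} by Proposition~\ref{washington}. Theorem~\ref{relative} with $M=K=K_n$ shows that the point is defined over $K_{n-1}$, a contradiction.
\end{proof}

\subsection{Solutions in the whole tower}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $u=1$, so $p$ is inert in every layer. Let $P\in F(K_\infty)$ generate $K_n$. By Proposition~\ref{firstQ} it satisfies $p\mid abc$. Corollary~\ref{high} then gives $3^n\leq(3p-1)/2\leq2p-3$. Hence $P$ is trivial, by Theorem~\ref{small}.
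\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $P\in F(K_\infty)$ generates $K_n$ with $n\geq m$. By Proposition~\ref{firstrel} it satisfies $p\mid abc$. By Corollary~\ref{high},
\[
[K_n:K_m]=3^{n-m}\leq3^{n+1-2u}<p/2<p-2 .
\]
Theorem~\ref{relative}, applied to $K_{m-1}\subset K_m\subset K_n$, now gives $[K_n:K_{m-1}]\leq[K_n:K_m]$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bernoulli}]
We apply Theorem~\ref{criterion} with $u=m=1$. The number $\zeta_\QQ(4-p)=-B_{p-3}/(p-3)$ is a $p$-adic unit. Let $\chi$ be a cubic character of conductor $9$ and put $\rho=\chi(2)$. For even $k$ we have
\[
B_{k,\chi}=2\cdot9^{k-1}\Bigl(\rho\bigl(B_k(\tfrac29)-B_k(\tfrac19)\bigr)+\rho^2\bigl(B_k(\tfrac49)-B_k(\tfrac19)\bigr)\Bigr).
\]
Since $p\equiv2\pmod3$, the reductions of $\rho$ and $\rho^2$ are linearly independent over $\FF_p$. So the hypothesis says that $B_{k,\chi}$ is a unit for all even $k$ with $2\leq k\leq p-1$. By \eqref{congruence} and the class number formula, $p\nmid h_1^-/h_0^-$. Hence $F(K_\infty)=F(\QQ)$, which consists of trivial solutions by \cite{Wi,TW}.
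\end{proof}

Table~\ref{table} lists the exponents below $100$ covered by Theorem~\ref{main}; the irregular primes in this range are $37$, $59$ and $67$. The conclusion passes to every multiple of these exponents. The product of $1-1/p$ over the listed primes up to $43$ is less than $1/2$. So Fermat's Last Theorem holds over $K_\infty$ for more than half of all positive integer exponents.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
$p\bmod 9$ & $p$\\
\midrule
$2$ & $11,\ 29,\ 47,\ 83$\\
$4$ & $13,\ 31$\\
$5$ & $5,\ 23,\ 41$\\
$7$ & $7,\ 43,\ 61,\ 79,\ 97$\\
\bottomrule
\end{tabular}
\medskip
\caption{The primes $p<100$ to which Theorem~\ref{main} applies.}
\label{table}
\end{table}

\end{document}
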